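# On bubbles in the area-preserving Hénon family

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article concerns the continuation of bounded orbits in the area-preserving Hénon family $f_a:(x,y)\mapsto(x^2-a-y,\,x)$. For large $a$ these orbits form a horseshoe. The *no-bubbles conjecture* of Sterling, Dullin and Meiss (1999) asserts that every bounded orbit can be continued to this horseshoe, possibly through bifurcations.

We disprove the conjecture. The space of bounded orbits has infinitely many connected components which contain periodic orbits and lie over bounded parameter intervals. They accumulate at $a=9/16$ and at the boundary of the horseshoe locus. More generally, such components appear whenever an analytic area-preserving family crosses a quadratic homoclinic tangency. This is a conservative counterpart of the antimonotonicity theorem of Kan, Koçak and Yorke.

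The proof has a complex part and a real part. Over $\mathbb C$ we exclude degenerate periodic points and saddle connections, and we rescale return maps by means of crossed mappings. Over $\mathbb R$ we use plane topology to show that certain orbits cannot reach the boundary of a "tin can". No computer assistance is used, except through the result of Arai and Ishii on the boundary of the horseshoe locus.

## 1. Introduction and Statements of Results

### 1.1. Preliminaries

The *area-preserving Hénon family* is
$$f_a:(x,y)\longmapsto(x^2-a-y,\ x),\qquad a\in\mathbb R .$$
For large $a$ the map $f_a$ is a hyperbolic horseshoe [DN], and $a\to+\infty$ is an *anti-integrable limit* in the sense of Aubry and Abramovici [AA]. Near this limit each bounded orbit is named by a sequence of two symbols. One can compute and label orbits at smaller parameters by following these orbits as $a$ varies [SM, SDM]. We ask whether this procedure reaches every orbit.

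First, by an *analytic conservative family* we mean a family $F=\{F_t\}$ of diffeomorphisms of $\mathbb R^2$ with Jacobian $1$, indexed by an open interval $I$ and real analytic in $(t,x,y)$. Its *orbit space* is
$$\mathcal O(F)\equiv\bigl\{(t,\underline w)\in I\times\ell^\infty(\mathbb Z,\mathbb R^2): w_{n+1}=F_t(w_n)\text{ for all }n\bigr\},$$
with the topology of uniform convergence. A branch of periodic orbits is a connected subset of $\mathcal O(F)$. So is its union with all the branches that bifurcate from it, of any period and any generation.

Next, a *bubble* is a connected component of $\mathcal O(F)$ whose projection to $I$ is relatively compact. An orbit of period $n$ is *non-degenerate* if $1$ is not an eigenvalue of $DF_t^n$ along it. We say that *bubbles accumulate at* $t_*$ if, for every neighborhood $U$ of $t_*$, there is a bubble which projects into $U$ and contains a non-degenerate periodic orbit. Such a bubble projects onto an interval of positive length, so there are then infinitely many bubbles.

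Finally, suppose that an arc of $W^u(p)$ and an arc of $W^s(p)$ have a quadratic tangency, where $p$ is a periodic saddle of $F_{t_*}$. We say that the family *crosses* this tangency if the number of nearby intersection points of the continued arcs takes both values $0$ and $2$ in every neighborhood of $t_*$. A generically unfolding quadratic tangency is crossed.

### 1.2. Main results

Sterling, Dullin and Meiss conjectured that every bounded orbit of $f_a$ is continuously connected to the anti-integrable limit [SDM, Conjecture 1]. They pointed out that a closed loop of periodic orbits would not by itself refute this. Such a loop emits infinitely many branches of higher period, and a counterexample must prevent all of them from reaching the limit. A bubble as defined above has this property.

Arai and Ishii [AI] proved that $f_a$ is a hyperbolic horseshoe exactly when $a>a_{\rm tgc}$, where $a_{\rm tgc}\approx5.7$ is a parameter of homoclinic tangency. For $-1<a<3$ the map $f_a$ has an elliptic fixed point $p_a$.

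**Main Theorem.** *The no-bubbles conjecture is false. More precisely:*

*(i) Bubbles of $\{f_a\}$ accumulate at $a=9/16$. There is $\delta>0$ such that, for all but countably many $a\in(9/16,\,9/16+\delta)$, every neighborhood of $p_a$ contains a periodic orbit which lies in a bubble.*

*(ii) If an analytic conservative family crosses a quadratic homoclinic tangency at $t_*$, then its bubbles accumulate at $t_*$. In particular, bubbles of $\{f_a\}$ accumulate at $a_{\rm tgc}$.*

By structural stability no bubble meets $\{a>a_{\rm tgc}\}$. Thus $a_{\rm tgc}$ is the supremum of the parameters at which the conjecture fails. The failure is not confined to a set of orbits of zero area.

**Main Corollary.** *Let $U$ be a neighborhood of $9/16$ or of $a_{\rm tgc}$. For some $M$, the real algebraic curve $\{(a,w):f_a^M(w)=w\}$ has a compact component, not reduced to a point, which lies over $U$. Moreover, for some $a\in U$ there is a non-empty open subset of $\mathbb R^2$ all of whose points have bounded orbits lying in bubbles.*

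Let us compare these statements with earlier work. Kan, Koçak and Yorke [KKY] proved that periodic orbits are both created and annihilated near a non-degenerate homoclinic tangency. Their theorem assumes dissipation, so it does not apply here.

In the conservative case, Moeckel [Mo] and Dullin, Meiss and Sterling [DMS] studied the vanishing of the twist at an elliptic point, which happens for $f_a$ at $a=9/16$. This *twistless bifurcation* produces periodic orbits that are absorbed by $p_a$ as $a$ increases. Those orbits are connected to the horseshoe through $p_a$, so they are not counterexamples. We use the same bifurcation, but different orbits.

### 1.3. Open questions

First, our argument gives no bound on the periods. What is the least period of an orbit in a bubble?

Second, do bubbles accumulate at every parameter for which $f_a$ has an elliptic periodic point?

Third, our bubbles lie inside elliptic islands. We do not know whether a bubble can contain an orbit homoclinic to a saddle *fixed* point of $f_a$.

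### 1.4. Outline of proof

Our proof resembles the scheme of [AI], which has its origin in work of Bedford and Smillie [BS]. One extends both the dynamical and the parameter spaces over $\mathbb C$, and returns to $\mathbb R^2$ by plane topology. A locus is then confined by checking that it misses the boundary of a tin can. In [AI] the can is complex and the locus consists of tangencies. Here the can is the product of a parameter interval and a real disk, and the locus consists of orbits with prescribed linking numbers.

Section 2 builds the can around $p_a$ for $a$ near $9/16$. For $a$ slightly above $9/16$, the twist is positive very close to $p_a$ and negative farther out.

We cannot leave the family, so generic properties are not available to us. Section 3 replaces them by facts proved over $\mathbb C$. It also copies the Hénon family into a neighborhood of any crossed tangency.

Section 4 uses these facts to find, in the region of positive twist, a periodic orbit whose linking number with one of its own shifts exceeds its rotation number. Negative twist forbids this inequality. Section 5 shows that both numbers survive continuation, so the orbit cannot leave the can. The one explicit calculation is postponed to Section 6.

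| Notation | Meaning | Subsection |
|---|---|---|
| $g_a$, $\tau_1$, $\tau_2$ | normal form of $f_a$ and its twist coefficients | 2.1 |
| $\Theta_g(z,z')$ | angle by which $g$ turns $z-z'$ | 2.1 |
| $\mathcal E$ | degenerate locus | 3.1 |
| $\mathrm{rot}$, $\mathrm{lk}$ | rotation and linking numbers | 4.1 |
| $\mathcal B$ | set of trapped orbits | 5.1 |

## 2. Change of Twist in Parameter Space

### 2.1. Normal form

For $-1<a<3$ put $c\equiv1-\sqrt{1+a}$. The fixed point $p_a=(c,c)$ has eigenvalues $e^{\pm i\theta(a)}$, where $\cos\theta(a)=c$ and $0<\theta(a)<\pi$. Note that $\theta'(a)>0$. Put $a_0\equiv9/16$ and $\theta_0\equiv\theta(a_0)$, so that $\cos\theta_0=-1/4$. We use a coordinate $z\in\mathbb C$ on the real plane and write $\mathbb D_R\equiv\{|z|\le R\}$.

**Lemma 2.1.** *For $a$ near $a_0$ there are real analytic charts $\Phi_a$ on a fixed neighborhood of $0$, analytic in $a$ and with $\Phi_a(0)=p_a$, such that $g_a\equiv\Phi_a^{-1}\circ f_a\circ\Phi_a$ satisfies*
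$$g_a(z)=z\exp i\bigl(\theta(a)+\tau_1(a)|z|^2+\tau_2(a)|z|^4\bigr)+O(|z|^6).$$
*Here $\tau_1$ and $\tau_2$ are real analytic, $\tau_1(a)$ has the sign of $a-a_0$, and $\tau_2(a)<0$.*

This is the twistless bifurcation of [DMS]. A proof is given in Section 6.

Call a $C^1$ map $g:\mathbb D_R\to\mathbb C$ a *near-rotation* if $g(0)=0$ and $\|Dg-e^{i\theta_0}\|<1/10$ on $\mathbb D_R$. For $z\ne z'$ the number
$$q_g(z,z')\equiv e^{-i\theta_0}\,\frac{g(z)-g(z')}{z-z'}$$
then satisfies $|q_g-1|<1/10$. In particular $g$ is injective. With $\operatorname{Arg}$ denoting the principal value, we set
$$\Theta_g(z,z')\equiv\theta_0+\operatorname{Arg}q_g(z,z'),\qquad G(r,\phi)\equiv\phi+\Theta_g(re^{i\phi},0).$$
Thus $G(r,\phi)$ is an argument of $g(re^{i\phi})$, and
$$\partial_\phi G=\operatorname{Im}\bigl(Dg(z)(iz)/g(z)\bigr)>0.$$
We say that $g$ has *positive* (resp. *negative*) *twist* on a set if $\partial_rG>0$ (resp. $\partial_rG<0$) there.

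For $R$ and $|a-a_0|$ small, $g_a$ is a near-rotation. Uniformly in $a$, with $r=|z|$, we have $|g_a(z)|=r(1+O(r^5))$ and
$$\Theta_{g_a}(z,0)=\theta(a)+\tau_1r^2+\tau_2r^4+O(r^5),\qquad \partial_rG=2\tau_1r+4\tau_2r^3+O(r^4).\tag{2.1}$$

### 2.2. Invariant circles

An *invariant circle* of a near-rotation $g$ is a Jordan curve $\Gamma\subset\mathbb D_R$ which surrounds $0$ and satisfies $g(\Gamma)=\Gamma$. An orbit in $\mathbb D_R$ lies in the open disk bounded by $\Gamma$ either at all times or never. We use the small twist theorem of Moser; see [SiM, §§32–34].

**Theorem 2.2 (Moser).** *Let $\mathcal N$ be a complex neighborhood of $(\mathbb R/2\pi\mathbb Z)\times[1,2]$. There is $\delta_0>0$ with the following property. Let $\alpha\in\mathbb R$ and $0<|\gamma|\le1$, and let*
$$(\phi,u)\longmapsto\bigl(\phi+\alpha+\gamma u+P(\phi,u),\ u+Q(\phi,u)\bigr)$$
*be a real analytic map, where $P$ and $Q$ are holomorphic on $\mathcal N$ and $\sup_{\mathcal N}(|P|+|Q|)<\delta_0|\gamma|$. If every essential simple closed curve meets its image, then there is an invariant real analytic graph $u=u(\phi)$ in $\{1<u<2\}$.*

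The intersection hypothesis holds for a near-rotation which preserves an area form. Indeed, a Jordan curve around $0$ and its image both surround $0$ and enclose the same area.

**Lemma 2.3.** *The map $g_a$ has an invariant circle in $\{\varepsilon<|z|<2\varepsilon\}$, which is an analytic graph over $\phi$, in each of the following cases:*

*(i) $\varepsilon$ is small and $|a-a_0|\le\varepsilon^3$;*

*(ii) $a\ne a_0$ is near $a_0$, and $\varepsilon$ is small depending on $a$.*

*Proof.* In case (i) put $z=\varepsilon u^{1/4}e^{i\phi}$. Then $g_a$ has the form in Theorem 2.2, with $\gamma=\tau_2(a)\varepsilon^4$ and $P,Q=O(\varepsilon^5)$. In case (ii) put $z=\varepsilon u^{1/2}e^{i\phi}$. Then $\gamma=\tau_1(a)\varepsilon^2$ and $P,Q=O(\varepsilon^4)$. These bounds hold on a fixed small $\mathcal N$, because $g_a$ is a convergent power series in $z$ and $\bar z$. ∎

### 2.3. Tin cans

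Let $T$ be a compact interval with endpoints $t_-$ and $t_+$, in either order. Let $\{g_t\}_{t\in T}$ be a $C^1$-continuous family of near-rotations on $\mathbb D_R$ such that each $Dg_t(0)$ is a rotation. Write $\Theta_t\equiv\Theta_{g_t}$.

**Definition 2.4.** The family is a *tin can* with *range* $(\theta_0,\theta_1)$ if the following conditions hold for some $0<R_0<R/2$.

- **(Side)** Each $g_t$ has an invariant circle in $\{R/2<|z|<R\}$, and $\Theta_t(z,0)<\theta_0$ for $R/2\le|z|\le R$.
- **(Bottom)** $\sup_{0<|z|\le R}\Theta_{t_-}(z,0)<\theta_0$.
- **(Top)** The map $g_{t_+}$ has an invariant circle in $\{R_0<|z|<2R_0\}$ and negative twist on $\{R_0\le|z|\le R\}$. Moreover $\inf_{0<|z|\le2R_0}\Theta_{t_+}(z,0)>\theta_1$.

**Proposition 2.5.** *Let $\varepsilon>0$ be small. Put $a_\pm\equiv a_0\pm\varepsilon^5$ and $\theta_1\equiv(\theta_0+\theta(a_+))/2$. Then $\{g_a\}_{a\in[a_-,a_+]}$ is a tin can on $\mathbb D_{2\varepsilon}$ with range $(\theta_0,\theta_1)$.*

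*Proof.* Take $R=2\varepsilon$ and $R_0=\varepsilon^{5/3}$, so that $a_+-a_0=R_0^3$. Lemma 2.3 (i) gives all the required circles. The remaining conditions follow from (2.1).

For $\varepsilon\le r\le2\varepsilon$ we have $\Theta_a(z,0)=\theta_0+\tau_2r^4+O(\varepsilon^5)<\theta_0$. This gives (Side).

At $a_-$ both $\tau_1$ and $\tau_2$ are negative, so $\Theta_{a_-}(z,0)\le\theta(a_-)<\theta_0$. This gives (Bottom).

At $a_+$ we have $\tau_1=O(R_0^3)$. Hence $\partial_rG=4\tau_2r^3+O(r^4)<0$ for $R_0\le r\le R$. For $r\le2R_0$ we have $\Theta_{a_+}(z,0)=\theta(a_+)+O(R_0^4)$, while $\theta(a_+)-\theta_1$ is comparable to $R_0^3$. This gives (Top). ∎

## 3. Periodic Points and Tangencies over $\mathbb C$

### 3.1. The degenerate locus

Let $a\in\mathbb C$. An orbit of $f_a$ in $\mathbb C^2$ is given by a solution of $x_{n+1}+x_{n-1}=x_n^2-a$. If $S=\sup|x_n|$ is finite, then $S^2\le|a|+2S$. So every bounded orbit satisfies
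$$\sup_n|x_n|\le1+\sqrt{1+|a|}.\tag{3.1}$$
Let $\mathcal E$ be the set of $a\in\mathbb C$ for which some iterate of $f_a$ has a fixed point in $\mathbb C^2$ with eigenvalue $1$.

**Proposition 3.1.** *The set $\mathcal E$ is countable. For $a\notin\mathcal E$, each $f_a^n$ has finitely many fixed points.*

*Proof.* Fix $n\ge1$. The equations $f_a^n(w)=w$ and $\det(Df_a^n(w)-\mathrm{Id})=0$ define a subvariety of $\mathbb C\times\mathbb C^2$. By (3.1) its projection to the $a$-plane is proper, so the image is a subvariety of $\mathbb C$. It suffices to show that the image omits a point.

For $|a|$ large, (3.1) and the recurrence give $|x_k|>1$ along every periodic orbit. An eigenvector with eigenvalue $1$ would give a non-zero periodic solution of $\xi_{k+1}+\xi_{k-1}=2x_k\xi_k$. This is impossible at an index where $|\xi_k|$ is maximal.

For $a\notin\mathcal E$, the fixed points of $f_a^n$ are isolated and form a compact set. ∎

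### 3.2. Saddle connections

The next fact is due to Ushiki [U]. We include a proof.

**Proposition 3.2.** *If $w$ and $w'$ are periodic saddles of $f_a$, then $W^u(w)\cap W^s(w')$ is countable.*

*Proof.* Let $\psi^u,\psi^s:\mathbb C\to\mathbb C^2$ be injective holomorphic parametrizations of the two complex invariant manifolds. Suppose that the subvariety
$$\{(\zeta,\zeta')\in\mathbb C^2:\psi^u(\zeta)=\psi^s(\zeta')\}$$
is uncountable. Then it contains an irreducible curve $Z$. The first projection is injective on $Z$, so $Z$ is the graph of a holomorphic function $h$ on a domain $V\subset\mathbb C$.

Since $Z$ is closed, $h$ tends to infinity at each point of $\partial V$. Near such a point extend $1/h$ by zero outside $V$. The extension is holomorphic by Radó's theorem, so its zeros are isolated. Hence $\overline V$ is open, and $\overline V=\mathbb C$.

The points of $\psi^u(V)$ have bounded orbits. By (3.1), $\psi^u$ is bounded on $V$ and therefore on $\mathbb C$. This contradicts Liouville's theorem. ∎

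### 3.3. Crossed mappings and rescaling

It is well known that the Hénon family is a limit of return maps near a conservative tangency; see for example [MR]. We need a version which holds on a complex domain and makes no assumption on the speed of the unfolding.

**Proposition 3.3 (Rescaling).** *Suppose that an analytic conservative family $F$ crosses a quadratic homoclinic tangency at $t_*$. Let $U$ be a neighborhood of $t_*$, let $[a_-,a_+]\subset[0,1]$, and let $\eta>0$. Then there exist*

- *an integer $k\ge1$ and a compact interval $T\subset U$ with endpoints $t_\pm$,*
- *a continuous map $A:T\to[a_-,a_+]$ with $A(t_\pm)=a_\pm$,*
- *real analytic embeddings $\Psi_t:(-4,4)^2\to\mathbb R^2$, continuous in $t\in T$,*

*with the following property. The map $\Psi_t^{-1}\circ F_t^k\circ\Psi_t$ is defined on $(-1,1)^2$ and extends holomorphically to the unit bidisk. There it depends continuously on $t$ and is uniformly $\eta$-close to $f_{A(t)}$.*

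*Proof.* All estimates below are uniform for real $t$ near $t_*$. After passing to an iterate, the saddle is fixed and has eigenvalues $\lambda^{\pm1}$ with $\lambda=\lambda(t)>1$. Straighten its local invariant manifolds, analytically in $t$. On a complex bidisk $B$ of small radius $\delta$ we then have
$$F_t(x,y)=\Bigl(\lambda x\bigl(1+O(|x|+|y|)\bigr),\ \lambda^{-1}y\bigl(1+O(|x|+|y|)\bigr)\Bigr).$$

*Step 1: the passage near the saddle.* The map $F_t$ is a crossed mapping of degree one from $B$ to $B$. Hence so are its iterates [HO, Proposition 3.7]. This means that for $(X,Y)\in B$ there is a unique orbit segment $(x_i,y_i)_{0\le i\le n}$ in $B$ with $x_n=X$ and $y_0=Y$. Write $x_0=\varphi_n(X,Y)$ and $y_n=\psi_n(X,Y)$. These functions are holomorphic, real at real points, and continuous in $t$.

Along the segment $|x_i|$ grows and $|y_i|$ decays geometrically, so $\sum(|x_i|+|y_i|)=O(\delta)$. Therefore
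$$\varphi_n=\lambda^{-n}X(1+O(\delta)),\qquad\psi_n=\lambda^{-n}Y(1+O(\delta)).$$
Fix $\delta$ small. By the Cauchy estimates, $|\partial_X\varphi_n|\asymp\lambda^{-n}$ on $\frac12B$.

*Step 2: the return map.* Choose points $(X_*,0)$ and $(0,Y_*)=F_{t_*}^m(X_*,0)$ of the orbit of tangency in $\frac14B$. Write $F_t^m(X,y)=(x',y')$. At the tangency $\partial y'/\partial X\ne0$, so nearby we can solve
$$X=\chi(y',y),\qquad x'=H(y',y),\qquad\text{with }\partial_1\chi\ne0 .$$
The function $h_t\equiv H(\cdot,0)$ has a non-degenerate critical point near $Y_*$. Since the tangency is crossed, the critical value $\mu(t)$ takes both signs in every neighborhood of $t_*$.

Let $v,v',v''$ range over a fixed small complex neighborhood of $Y_*$. For large $n$, the contraction principle solves $X=\chi(v',\psi_n(X,v))$ by a holomorphic function $X_n(v,v')=\chi(v',0)+O(\lambda^{-n})$. Put
$$P_n(v,v')\equiv\varphi_n(X_n,v),\qquad Q_n(v,v')\equiv\psi_n(X_n,v),\qquad S_n(v',v)\equiv(P_n(v,v'),v).$$
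We have $|\partial_{v'}P_n|\asymp\lambda^{-n}$, so $S_n$ is an embedding on real points. By construction, $F_t^{n+m}(S_n(v',v))=S_n(v'',v')$ holds exactly when
$$E_n(v,v',v'')\equiv H(v',Q_n(v,v'))-P_n(v',v'')=0 .$$

*Step 3: the rescaling.* We have $E_n=h_t(v')+O(\lambda^{-n})$ on a fixed complex domain. So there is a real number $v_n$, continuous in $t$ and within $O(\lambda^{-n})$ of the critical point of $h_t$, such that $\partial_2E_n(v_n,v_n,v_n)=0$. Let $\mathbf d=(d,d',d'')$ be the displacement from $(v_n,v_n,v_n)$. Then
$$E_n=e_0+e_2d'^2+e_-d+e_+d''+O(\lambda^{-n}|\mathbf d|^2+|\mathbf d|^3),$$
where
$$e_0=\mu(t)+O(\lambda^{-n}),\qquad|e_2|\asymp1,\qquad|e_+|\asymp\lambda^{-n},\qquad e_-=O(\lambda^{-n}).$$
Put $s\equiv-e_+/e_2$ and $\mathbf d=s\,(y,x,\hat x)$. For bounded $x,y,\hat x$, the equation $E_n=0$ becomes
$$\hat x=x^2-A_n(t)-B_n(t)y+O(\lambda^{-n}),\qquad A_n\equiv-\frac{e_0e_2}{e_+^2},\quad B_n\equiv\frac{e_-}{e_+}=O(1).$$
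When $A_n(t)\in[0,1]$ and $|x|,|y|\le2$, Rouché's theorem solves it for $\hat x$. In the chart $\Psi_t(x,y)\equiv S_n(v_n+sx,v_n+sy)$, the map $F_t^{n+m}$ is then $(x,y)\mapsto(\hat x,x)$.

The second derivatives of $P_n$ and the scale $s$ are $O(\lambda^{-n})$. So on bounded sets of this chart, the density of the invariant area form is constant up to a factor $1+O(\lambda^{-n})$. Hence the Jacobian of $(x,y)\mapsto(\hat x,x)$ is $1+O(\lambda^{-n})$. The Cauchy estimates now give $B_n=1+O(\lambda^{-n})$.

Finally, fix $t',t''$ close to $t_*$ with $\mu(t')\mu(t'')<0$. As $n\to\infty$, the numbers $A_n(t')$ and $A_n(t'')$ tend to infinity with opposite signs. For large $n$, some interval $T$ between $t'$ and $t''$ is therefore mapped by $A_n$ onto $[a_-,a_+]$, with its endpoints going to $a_-$ and $a_+$. Take $A=A_n|_T$ and $k=n+m$. ∎

## 4. Orbits and Their Linking over $\mathbb R$

In this section an orbit of a near-rotation means a bi-infinite orbit contained in $\mathbb D_R$. We write $\sigma$ for the shift.

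### 4.1. Linking numbers

**Definition 4.1.** For orbits $\underline z$ and $\underline z'$ of a near-rotation $g$, we write $\mathrm{lk}(\underline z,\underline z')=\ell$ if
$$\inf_n|z_n-z_n'|>0\qquad\text{and}\qquad\sup_{k\le l}\Bigl|\sum_{n=k}^{l}\bigl(\Theta_g(z_n,z_n')-\ell\bigr)\Bigr|<\infty .$$
We put $\mathrm{rot}(\underline z)\equiv\mathrm{lk}(\underline z,\underline0)$.

The linking number need not exist in general, but it exists for two distinct periodic sequences. When it exists, it can be computed by averaging over any time intervals whose lengths tend to infinity.

**Lemma 4.2.** *Suppose that $\mathrm{lk}(\underline z,\underline z')=\ell$ for $g$. Let $\underline w$ and $\underline w'$ be orbits of a near-rotation $\tilde g$ with*
$$\|\underline w-\underline z\|_\infty+\|\underline w'-\underline z'\|_\infty<\tfrac12\inf_n|z_n-z_n'|.$$
*Then $\mathrm{lk}(\underline w,\underline w')=\ell$.*

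*Proof.* Put $d_n\equiv(w_n-w_n')/(z_n-z_n')$, so that $|d_n-1|<1/2$. Then
$$\Theta_{\tilde g}(w_n,w_n')-\Theta_g(z_n,z_n')=\operatorname{Arg}d_{n+1}-\operatorname{Arg}d_n,\tag{4.1}$$
because the two sides agree modulo $2\pi$ and have modulus less than $\pi$. The sums of the right-hand side telescope. ∎

### 4.2. Twist and signs

The next lemma is a form of the classical principle that the orbits of a monotone twist map wind around each other in only one direction; compare [GVV]. A *lifted argument* of a non-zero orbit $\underline z$ is a sequence of arguments $\phi_n$ of $z_n$ with $\phi_{n+1}=G(|z_n|,\phi_n)$.

**Lemma 4.3.** *Let $\underline z$ and $\underline z'$ be orbits of a near-rotation $g$ in an annulus $\{r_1\le|z|\le r_2\}$, with lifted arguments $\phi_n$ and $\phi_n'$. Suppose that $\mathrm{rot}(\underline z)=\mathrm{rot}(\underline z')=\rho$ and $\mathrm{lk}(\underline z,\underline z')=\ell$.*

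*(i) If $g$ has negative twist on the annulus, then $\ell\le\rho$.*

*(ii) If $g$ has positive twist on the annulus, then $\ell\ge\rho$. If in addition the orbits are periodic and $\ell=\rho$, then $\lfloor(\phi_n'-\phi_n)/2\pi\rfloor$ does not depend on $n$.*

*Proof.* Put $\zeta_n\equiv z_n'/z_n$ and $v_n\equiv\phi_n'-\phi_n$. The ratios
$$\frac{\zeta_{n+1}}{\zeta_n}=\frac{q_g(z_n',0)}{q_g(z_n,0)},\qquad\frac{\zeta_{n+1}-1}{\zeta_n-1}=\frac{q_g(z_n,z_n')}{q_g(z_n,0)}$$
are within $2/9$ of $1$. So the polygonal path through the points $\zeta_n$ avoids $0$ and $1$. Along its $n$-th segment, $\arg\zeta$ changes by $v_{n+1}-v_n$, and $\arg(\zeta-1)$ changes by $\Theta_g(z_n,z_n')-\Theta_g(z_n,0)$.

Consider a segment which meets $(0,\infty)$. Call it an *upward crossing* if $\operatorname{Im}\zeta_n<0\le\operatorname{Im}\zeta_{n+1}$, and a *downward crossing* if $\operatorname{Im}\zeta_{n+1}<0\le\operatorname{Im}\zeta_n$. The integer $\lfloor v_n/2\pi\rfloor$ rises by one at an upward crossing, falls by one at a downward crossing, and is otherwise unchanged. In the same way, $(\ell-\rho)/2\pi$ is the average signed number of crossings of $(1,\infty)$ per segment.

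Suppose that the $n$-th segment crosses at $u>0$. Then $|\zeta_n-u|<\frac12|\zeta_n-1|$, which implies $|\zeta_n-u|<|u-1|$. Hence $|z_n'|>|z_n|$ if $u>1$, and $|z_n'|<|z_n|$ if $u<1$. Recall also that $G$ is increasing in $\phi$.

(i) If $|z_n'|>|z_n|$ and $v_n<2\pi k$ with $k\in\mathbb Z$, then negative twist gives $v_{n+1}<2\pi k$. So no crossing of $(1,\infty)$ is upward, and $\ell\le\rho$.

(ii) If $|z_n'|>|z_n|$ and $v_n\ge2\pi k$, then positive twist gives $v_{n+1}>2\pi k$. If $|z_n'|<|z_n|$ and $v_n<2\pi k$, it gives $v_{n+1}<2\pi k$. So the crossings of $(1,\infty)$ are exactly the upward crossings, and $\ell\ge\rho$.

If the orbits are periodic and $\ell=\rho$, there is no upward crossing. The sequence $v_n$ is periodic, so there is no downward crossing either. ∎

### 4.3. Special orbits

Let $g$ be a smooth area-preserving monotone twist diffeomorphism of $(\mathbb R/\mathbb Z)\times[0,1]$, with lift $\hat g$. An orbit is *monotone* if $\hat g$ preserves the strict order of first coordinates on the full preimage of that orbit. We use two known results.

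- **Birkhoff's theorem** (see [He]). The essential invariant circles of $g$ are graphs with a common Lipschitz constant.
- **The Boyland–Hall theorem** [BH]. Let $\omega$ be an irrational number between the rotation numbers of the boundary circles, and suppose that no invariant circle has rotation number $\omega$. Then there are coprime integers $P$ and $N\ge1$, and a point $w$ with $\hat g^N(w)=w+(P,0)$, whose orbit is not monotone.

**Proposition 4.4.** *Let $a>a_0$ be near $a_0$, with $a\notin\mathcal E$. Every neighborhood of $0$ contains a non-degenerate periodic orbit $\underline z$ of $g_a$ such that, for some $j\ge1$,*
$$j\cdot\mathrm{rot}(\underline z)\notin2\pi\mathbb Z\qquad\text{and}\qquad\mathrm{lk}(\underline z,\sigma^j\underline z)>\mathrm{rot}(\underline z).$$

*Proof.* Since $\tau_1(a)>0$, the map $g_a$ has positive twist on a small punctured disk. By Lemma 2.3 (ii), this disk contains arbitrarily small invariant analytic graphs $r=\gamma_1(\phi)$ and $r=\gamma_2(\phi)$. Take $\gamma_1$ much smaller than $\gamma_2$. By (2.1) their rotation numbers are different.

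Let $m(r,\phi)\,dr\,d\phi$ be the invariant area form. Put
$$W(r,\phi)\equiv\int_{\gamma_1(\phi)}^rm(r',\phi)\,dr',\qquad W_2(\phi)\equiv W(\gamma_2(\phi),\phi).$$
Between the two graphs use the coordinates $\bigl(\int_0^\phi W_2\big/\int_0^{2\pi}W_2,\ W/W_2\bigr)$. The first is an increasing function of $\phi$ alone, and the area form has constant density. So $g_a$ becomes an area-preserving monotone twist diffeomorphism of the standard annulus.

We claim that no invariant Lipschitz graph $\Gamma$ has rational rotation number. Otherwise some iterate $g_a^n$ has a fixed point on $\Gamma$, and by Proposition 3.1 it has finitely many.

At such a point $w$, consider the limiting directions of chords from $w$ to points of $\Gamma$ on its right. They form a set invariant under $Dg_a^n(w)$. By the Lipschitz bound, they span a closed arc of directions of length less than $\pi$. This arc contains a fixed direction, so $Dg_a^n(w)$ has a positive eigenvalue. The eigenvalue is not $1$, since $a\notin\mathcal E$. Hence $w$ is a saddle.

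An open arc of $\Gamma$ between consecutive fixed points now lies in the unstable manifold of one endpoint and the stable manifold of the other. This contradicts Proposition 3.2 and proves the claim.

Suppose that every irrational number in the rotation interval were realized by an invariant circle. By Birkhoff's theorem and the Arzelà–Ascoli theorem, a limit of such circles would contradict the claim. So the Boyland–Hall theorem applies. It gives a non-monotone orbit $\underline z$ of period $N$ with $\mathrm{rot}(\underline z)=2\pi P/N$, where $P$ and $N$ are coprime. The orbit is non-degenerate because $a\notin\mathcal E$.

Since $\underline z$ is not monotone, there is $0<j<N$ for which $\lfloor(\phi_{n+j}-\phi_n)/2\pi\rfloor$ depends on $n$. Lemma 4.3 (ii) gives $\mathrm{lk}(\underline z,\sigma^j\underline z)>\mathrm{rot}(\underline z)$. Coprimality gives $jP/N\notin\mathbb Z$. ∎

## 5. Synthesis: Construction of the Bubbles

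### 5.1. Trapping orbits in the can

Let $\{g_t\}_{t\in T}$ be a tin can with range $(\theta_0,\theta_1)$. Let $\mathcal O_{\rm can}$ be the space of pairs $(t,\underline z)$, where $t\in T$ and $\underline z$ is an orbit of $g_t$ in $\mathbb D_R$. It carries the uniform topology.

**Theorem 5.1 (Trapping).** *Let $\theta_0<\rho<\theta_1$ and $\ell>\rho$. Let $j\ge1$ satisfy $j\rho\notin2\pi\mathbb Z$. Then*
$$\mathcal B\equiv\bigl\{(t,\underline z)\in\mathcal O_{\rm can}:\mathrm{rot}(\underline z)=\rho,\ \mathrm{lk}(\underline z,\sigma^j\underline z)=\ell\bigr\}$$
*has the following properties.*

*(i) Every $(t,\underline z)\in\mathcal B$ satisfies $t\ne t_\pm$ and $\sup_n|z_n|<R$.*

*(ii) $\mathcal B$ is open and closed in $\mathcal O_{\rm can}$.*

*Proof of (i).* An orbit which is not inside the circle of (Side) stays in $\{R/2\le|z|\le R\}$. This would give $\rho\le\theta_0$. So $\underline z$ is inside that circle, and $\sup|z_n|<R$. Similarly, (Bottom) excludes $t=t_-$.

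Suppose that $t=t_+$. If $\underline z$ is inside the circle of (Top), then $\rho>\theta_1$. Otherwise $\underline z$ stays in $\{R_0\le|z|\le R\}$, and Lemma 4.3 (i) gives $\ell\le\rho$. Both cases are excluded. ∎

*Proof of (ii).* Openness follows from Lemma 4.2. Let $(t^k,\underline z^k)\in\mathcal B$ converge to $(t,\underline z)$. By the same lemma, it suffices to show that
$$\inf_n|z_n|>0\qquad\text{and}\qquad\inf_n|z_{n+j}-z_n|>0 .$$

Suppose that $\inf|z_n|=0$. Since $0$ is fixed, $\underline z$ spends arbitrarily long time intervals in every neighborhood of $0$. So there are $\delta_k\to0$ such that each $\underline z^k$ spends arbitrarily long time intervals in $\mathbb D_{\delta_k}$. Write $Dg_t(0)=e^{i\vartheta}$ with $|\vartheta-\theta_0|<\pi$. As $k\to\infty$, uniformly on these intervals,
$$\Theta_{t^k}(z_n^k,0)=\vartheta+o(1),\qquad\frac{z_{n+j}^k-z_n^k}{z_n^k}=e^{ij\vartheta}-1+o(1).$$
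Averaging the first relation gives $\vartheta=\rho$, so $e^{ij\vartheta}\ne1$. Fix a large $k$. On the intervals in question, the numbers
$$d_n\equiv\frac{z_{n+j}^k-z_n^k}{(e^{ij\vartheta}-1)\,z_n^k}$$
satisfy $|d_n-1|<1/2$. As in (4.1),
$$\Theta_{t^k}(z_n^k,z_{n+j}^k)-\Theta_{t^k}(z_n^k,0)=\operatorname{Arg}d_{n+1}-\operatorname{Arg}d_n .$$
Averaging gives $\ell=\rho$, a contradiction. Hence $\inf|z_n|>0$, and $\mathrm{rot}(\underline z)=\rho$ by Lemma 4.2.

Suppose next that $\inf|z_{n+j}-z_n|=0$. Then a sequence of shifts of $\underline z$ converges pointwise to a non-zero orbit $\underline w$ with $w_{n+j}=w_n$. The bound in Definition 4.1 passes to this limit, so $\mathrm{rot}(\underline w)=\rho$. Therefore
$$j\rho=\sum_{n=0}^{j-1}\Theta_t(w_n,0)\in2\pi\mathbb Z,$$
which is again a contradiction. ∎

**Corollary 5.2.** *Let $F$ be an analytic conservative family whose parameter interval contains $T$. Suppose that $F_t^k\circ\Xi_t=\Xi_t\circ g_t$ on $\mathbb D_R$, for some $k\geq 1$ and a continuous family of embeddings $\Xi_t:\mathbb D_{2R}\to\mathbb R^2$. Let $\mathcal B'$ consist of the pairs $(t,\underline w)$, where $(t,\underline z)\in\mathcal B$ and $\underline w$ is the $F_t$-orbit of $\Xi_t(z_0)$. Then $\mathcal B'$ is open and closed in $\mathcal O(F)$. In particular, it is a union of bubbles which project into $T$.*

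*Proof.* The map $(t,z)\mapsto(t,\Xi_t(z))$ is a homeomorphism of the compact set $T\times\mathbb D_R$ onto its image. So it and its inverse are uniformly continuous. Since $\mathcal B$ is closed, $\mathcal B'$ is closed.

By Theorem 5.1 (i) and invariance of domain, for $(t,\underline w)\in\mathcal B'$ the points $(t,w_{kn})$ stay in a compact subset of the interior of this image. Hence all nearby elements of $\mathcal O(F)$ come from $\mathcal O_{\rm can}$. Since $\mathcal B$ is open, $\mathcal B'$ is open. ∎

### 5.2. Conclusion

*Proof of (i) of the Main Theorem.* Take the tin can of Proposition 2.5. Let $a_1\notin\mathcal E$ satisfy $\theta_0<\theta(a_1)<\theta_1$. By Proposition 3.1, this admits all but countably many points of an interval $(a_0,a_0+\delta)$.

Proposition 4.4 gives non-degenerate periodic orbits $\underline z^*$ of $g_{a_1}$ arbitrarily close to $0$, each with an integer $j$. By (2.1), if $\underline z^*$ is close enough to $0$, then $\rho\equiv\mathrm{rot}(\underline z^*)$ lies in $(\theta_0,\theta_1)$. Put $\ell\equiv\mathrm{lk}(\underline z^*,\sigma^j\underline z^*)$. Theorem 5.1 applies, and $(a_1,\underline z^*)\in\mathcal B$.

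By Corollary 5.2 with $\Xi_a=\Phi_a$ and $k=1$, the corresponding orbit of $f_{a_1}$ lies in a bubble over $[a_0-\varepsilon^5,a_0+\varepsilon^5]$. Since $\varepsilon$ can be taken arbitrarily small, bubbles accumulate at $a_0$. ∎

*Proof of (ii) of the Main Theorem.* Fix $\varepsilon,a_1,\underline z^*,j,\rho,\ell$ as above, and a neighborhood $U$ of $t_*$. Apply Proposition 3.3 with $\eta$ small, and put $\tilde f_t\equiv\Psi_t^{-1}\circ F_t^k\circ\Psi_t$. This map preserves an area form. It has an elliptic fixed point $\tilde p_t$ near $p_{A(t)}$, which is continuous in $t$.

In the chart $\Phi_{A(t)}+\tilde p_t-p_{A(t)}$, its derivative at $0$ has the form $\cos\vartheta\cdot\mathrm{Id}+\sin\vartheta\cdot J$. Here $J^2=-\mathrm{Id}$, and $J$ is close to multiplication by $i$. Compose the chart with the real linear map $x+iy\mapsto x+yJ(1)$, which is close to the identity. In the resulting chart, $\tilde f_t$ becomes a map $\tilde g_t$ which fixes $0$ and whose derivative at $0$ is a rotation. As $\eta\to0$, the difference $\tilde g_t-g_{A(t)}$ tends to zero, uniformly in $t$, on a fixed neighborhood of the real disk $\mathbb D_{2R}$ in $\mathbb C^2$.

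The inequalities in Definition 2.4 persist under $C^1$-small perturbations fixing $0$. The invariant circles persist too. Indeed, they were obtained from the smallness condition of Theorem 2.2, which holds with a uniform margin, and $\tilde g_t$ preserves an area form. So for small $\eta$, the family $\{\tilde g_t\}_{t\in T}$ is a tin can with range $(\theta_0,\theta_1)$.

Choose $t$ with $A(t)=a_1$. The non-degenerate orbit $\underline z^*$ continues to a nearby non-degenerate periodic orbit of $\tilde g_t$. By Lemma 4.2 it has the same numbers $\rho$ and $\ell$. By Corollary 5.2 it lies in a bubble of $F$ over $T\subset U$. This proves the general statement.

It remains to check that $\{f_a\}$ crosses a quadratic tangency at $a_{\rm tgc}$. For $a$ near $a_{\rm tgc}$, Arai and Ishii construct a piece of the complex stable manifold and a piece of the complex unstable manifold of a saddle fixed point. These pieces move continuously with $a$, are invariant under complex conjugation, and have the following properties [AI, Subsections 5.1 and 5.4, with $b=1$]:

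- they meet in exactly two points, counted with multiplicity;
- the number of distinct real intersection points is $2$ for $a>a_{\rm tgc}$, $1$ for $a=a_{\rm tgc}$, and $0$ for $a<a_{\rm tgc}$.

So the intersection at $a_{\rm tgc}$ is a quadratic tangency, and the family crosses it. ∎

*Proof of the Main Corollary.* We have found an open and closed set $\mathcal B'\subset\mathcal O(f)$ over a compact interval in $U$. It contains a non-degenerate orbit of some period $M$. The real algebraic set $\{(a,w):f_a^M(w)=w\}$ maps continuously into $\mathcal O(f)$. Its component $Y$ through our periodic point therefore maps into $\mathcal B'$. By (3.1), $Y$ is compact. By non-degeneracy, it projects onto an interval of positive length. This proves the first claim.

A real algebraic set has finitely many components, so $Y$ is isolated from the others. Hence the total fixed point index of $f_a^M$ on the slice of $Y$ over $a$ does not depend on $a$. It is zero, since some slices are empty.

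Choose $a\notin\mathcal E$ with a non-empty slice. Each point of this slice has index $\operatorname{sign}(2-\operatorname{tr}Df_a^M)$, so the trace takes values on both sides of $2$. Since $Y$ is connected, it contains an elliptic point $(a',w)$ with Diophantine rotation number.

By Rüssmann's theorem [R], an elliptic fixed point of a real analytic area-preserving map with Diophantine rotation number has arbitrarily small invariant neighborhoods. Apply this to $f_{a'}^M$ at $w$. The orbits of all points near $w$ are uniformly close to the orbit of $w$. They belong to $\mathcal B'$ because $\mathcal B'$ is open. ∎

## 6. Computation of the Normal Form

*Proof of Lemma 2.1.* With $x_n=c+u_n$, the orbit equation becomes
$$u_{n+1}+u_{n-1}-2cu_n=u_n^2 .$$
Put $s\equiv|z|^2$ and $\Omega\equiv\theta(a)+\tau_1s+\tau_2s^2$. We look for a polynomial of degree at most five in $z$ and $\bar z$, with real coefficients, of the form
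$$X(z)=X_0(s)+(z+\bar z)+\sum_{m=2}^5X_m(s)(z^m+\bar z^m),\qquad X_0(0)=0,$$
such that
$$X(e^{i\Omega}z)+X(e^{-i\Omega}z)-2cX(z)=X(z)^2+O(|z|^6).\tag{6.1}$$

We solve (6.1) degree by degree. For $|k-l|\ne1$, the coefficient of $z^k\bar z^l$ in $X$ is determined after division by $2(\cos(k-l)\theta-\cos\theta)$. The terms $z^2\bar z$ and $z^3\bar z^2$ of (6.1) determine $\tau_1$ and $\tau_2$ after division by $-2\sin\theta$. The number $2\cos\theta_0=-1/2$ is not an algebraic integer, so $e^{i\theta_0}$ is not a root of unity. Hence these finitely many divisors do not vanish near $a_0$, and the solution is analytic in $a$.

Define
$$\Phi_a(z)\equiv\bigl(c+X(z),\ c+X(e^{-i\Omega}z)\bigr).$$
Its derivative at $0$ is invertible because $\sin\theta\ne0$. Equation (6.1) says that $f_a(\Phi_a(z))=\Phi_a(e^{i\Omega}z)+O(|z|^6)$. This gives the stated form of $g_a$.

To find the signs, we write out the harmonics of orders $0,1,2,3$ in (6.1):
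$$\begin{aligned}
2(1-c)X_0&=2s+X_0^2+2X_2^2s^2+O(s^3),\\
\cos\Omega-c&=X_0+X_2s+X_2X_3s^2+O(s^3),\\
2(\cos2\Omega-c)X_2&=1+2X_0X_2+2X_3s+O(s^2),\\
(\cos3\Omega-c)X_3&=X_2+O(s).
\end{aligned}$$
The first and third equations give $X_0'(0)=1/(1-c)$ and $X_2(0)=-1/\bigl(2(1-c)(1+2c)\bigr)$. The second then gives
$$-\tau_1\sin\theta=\frac{1+4c}{2(1-c)(1+2c)} .$$
The number $c$ decreases with $a$ and equals $-1/4$ at $a_0$. So $\tau_1(a)$ has the sign of $a-a_0$.

At $a=a_0$ we have $\Omega=\theta_0+O(s^2)$, $\cos2\theta_0-c=-5/8$ and $\cos3\theta_0-c=15/16$. Therefore
$$X_3=-\frac{64}{75}+O(s),\qquad X_2=-\frac45+\frac{896}{375}s+O(s^2),\qquad X_0=\frac45s+\frac{96}{125}s^2+O(s^3).$$
The second equation now yields
$$-\tau_2(a_0)\sin\theta_0=\frac{96}{125}+\frac{896}{375}+\frac{256}{375}=\frac{96}{25}>0 .$$
Hence $\tau_2<0$ near $a_0$. ∎
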